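\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[The matrices in Fedotov's conjecture]{Schur complements, coordinate
simplices, and the matrices in Fedotov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedotov's conjecture predicts the sign of the determinant of the
$m\times m$ matrix of mixed volumes
$\V(K_i[k],K_j[l],C_1,\ldots,C_{n-k-l})$. Van Handel disproved it for
$k=l\ge2$ and $m=3$. We show that whenever $k+l\ge3$, the Schur complement
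of a diagonal entry can be, up to scaling, any matrix with negative
diagonal (symmetric if $k=l$). Thus the conjecture holds only when $m\le2$
or $k=l=1$. In the symmetric case we determine exactly which matrices occur
for some $k$. We also show that for each fixed $k\ge2$ and large $m$, the
matrices that occur in $\R^{2k}$ do not form a semialgebraic set. This
answers a question of Averkov, Borger, and Soprunov.
\end{abstract}

\subjclass[2020]{52A39; 52A40; 14P10}
\keywords{Mixed volumes; Fedotov's conjecture; Shephard's inequalities;
Heine-Shephard problem}

\maketitle

\section{Introduction}

\subsection{}

A convex body is a nonempty compact convex subset of $\R^n$. The mixed
volume $\V(K_1,\ldots,K_n)$ is the unique symmetric function of $n$ convex
bodies that is Minkowski linear in each argument and satisfies
$\V(K,\ldots,K)=\Vol(K)$. We write $K[k]$ for $k$ copies of $K$, and $B$
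for the Euclidean unit ball.

Fix $k,l\ge1$ with $k+l\le n$, and reference bodies
$\CC=(C_1,\ldots,C_{n-k-l})$. Convex bodies $K_1,\ldots,K_m$ in $\R^n$ then
define the $m\times m$ matrix
$$
	\MM_{ij}:=\V(K_i[k],K_j[l],\CC),
$$
which we call a \emph{Fedotov matrix of type $(k,l)$}. In type $(1,1)$
there is a classical result \cite{She60}, whose case $m=2$ is the
Alexandrov-Fenchel inequality.

\begin{thm}[Shephard]
\label{thm:shep}
Fedotov matrices of type $(1,1)$ satisfy $(-1)^m\det\MM\le0$.
\end{thm}

Burago and Zalgaller \cite[\S 20.6]{BZ88} record the following extension.

\begin{conj}[Fedotov]
\label{conj:fed}
Fedotov matrices of every type satisfy $(-1)^m\det\MM\le0$.
\end{conj}

The conjecture is true for $m\le2$. Van Handel \cite{vH} showed that for
$k=l\ge2$ it is incompatible with the Hodge-Riemann relations, and gave
counterexamples with $m=3$. He regarded the case $k\ne l$ as implausible,
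but did not treat it.

\subsection{}

Our first result covers all types and all reference bodies. Call $\CC$
\emph{nondegenerate} if $\V(B[k+l],\CC)>0$; otherwise $\MM$ is always zero.
If $\MM_{mm}=1$, then $\det\MM$ is the determinant of the Schur complement
$(\MM_{ij}-\MM_{im}\MM_{mj})_{i,j<m}$. The case $m=2$ of the conjecture
says that this matrix has nonpositive diagonal. Almost nothing else can be
said about it.

\begin{thm}
\label{thm:schur}
Let $k+l\ge3$, and let $\CC$ be nondegenerate. Let $A$ be any real
$(m-1)\times(m-1)$ matrix with negative diagonal entries, symmetric if
$k=l$. Then there are convex bodies $K_1,\ldots,K_m$ and numbers
$a_i,b_i>0$ so that $\MM_{mm}=1$ and
$$
	\MM_{ij}-\MM_{im}\MM_{mj}=a_ib_jA_{ij}\quad\text{for all }i,j<m.
$$
If $k=l$, we may take $a_i=b_i=1$.
\end{thm}

\begin{cor}
\label{cor:range}
Fix $k,l,m,n$ and a nondegenerate $\CC$.
\begin{enumerate}[a.]
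\item The inequality of Conjecture \ref{conj:fed} holds for all
$K_1,\ldots,K_m$ if and only if $m\le2$ or $k=l=1$.
\item Let $k=l\ge2$. A nonzero Fedotov matrix with exactly $p$ positive and
$q$ negative eigenvalues exists if and only if either $(p,q)=(1,0)$, or
$p,q\ge1$ and $p+q\le m$.
\end{enumerate}
\end{cor}

\subsection{}

One may now ask what should replace the conjecture: which matrices are
Fedotov matrices? We consider this question in the symmetric case. When $k$
is allowed to vary, it has a complete answer.

\begin{thm}
\label{thm:all}
For a symmetric $m\times m$ matrix $\MM$ with nonnegative entries, the
following are equivalent:
\begin{enumerate}[1.]
\item $\MM$ is a Fedotov matrix of type $(k,k)$ for some $k$, $n$, and
$\CC$.
\item $\MM_{ij}^2\ge\MM_{ii}\MM_{jj}$ for all $i,j$, and whenever equality
holds with $\MM_{ii}>0$, row $j$ is a multiple of row $i$.
\item For every sufficiently large $k$, there are polytopes
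$K_1,\ldots,K_m$ in $\R^{2k}$ so that $\MM_{ij}=\V(K_i[k],K_j[k])$ for all
$i,j$.
\end{enumerate}
\end{thm}

In particular, any closed condition that holds in all types $(k,k)$ follows
from the cases $m\le2$ of Conjecture \ref{conj:fed} and nonnegativity of
the entries.

For fixed $k$ there are further constraints, such as the reverse
Khovanskii-Teissier inequality
$\MM_{12}\MM_{33}\le\binom{2k}{k}\MM_{13}\MM_{23}$; see \cite{LX17,HMWX}.
However, no finite list of polynomial constraints is complete. Recall that
a set is \emph{semialgebraic} if it is defined by a finite Boolean
combination of real polynomial inequalities.

\begin{thm}
\label{thm:semi}
Let $k\ge2$ and $m\ge(k+5)\binom{2k}{k}+2$. The set $\mathcal F_{k,m}$ of
all matrices $(\V(K_i[k],K_j[k]))_{i,j\le m}$ of convex bodies in $\R^{2k}$
is not semialgebraic.
\end{thm}

We have not optimized the bound on $m$, and we do not know whether
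$\mathcal F_{k,3}$ is semialgebraic for $k\ge2$.

\subsection{}

The last two theorems belong to the Heine-Shephard problem, which asks for
the set $\mathcal V_{n,m}$ of possible lists of all mixed volumes of $m$
convex bodies in $\R^n$. Heine \cite{Hei38} described $\mathcal V_{2,3}$
and Shephard \cite{She60} described $\mathcal V_{n,2}$; see \cite{Huh26}
for a recent survey. Averkov, Borger, and Soprunov \cite{ABS20} asked
whether $\mathcal V_{n,m}$ is always semialgebraic. As $\mathcal F_{k,m}$
is a linear image of $\mathcal V_{2k,m}$, Theorem \ref{thm:semi} shows that
it is not. Proposition \ref{prop:three} extends this answer to every
$n\ge3$.

In the opposite direction, the construction behind Theorem \ref{thm:all}
solves a limiting form of the Heine-Shephard problem. Let
$\Delta_m:=\{x\in\R^m:x\ge0,\ \sum_ix_i=1\}$.

\begin{thm}
\label{thm:concave}
A continuous function $\varphi:\Delta_m\to\R$ is concave if and only if
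there are convex bodies $K_1^n,\ldots,K_m^n$ in $\R^n$, $n\ge1$, so that
$$
	\lim_{n\to\infty}\ \max_{\alpha\in\mathbb Z^m\cap n\Delta_m}
	\big|\log\V(K_1^n[\alpha_1],\ldots,K_m^n[\alpha_m])-\varphi(\alpha/n)\big|=0.
$$
\end{thm}

For $m=2$ this follows from Shephard's description of $\mathcal V_{n,2}$.

Our proofs do not use the higher Hodge-Riemann relations, which have been
extended to smooth bodies of positive curvature \cite{BKW} since the
appearance of \cite{vH}. Theorem \ref{thm:schur} has an analytic
explanation instead. When the support function of $B$ is perturbed by $f$,
the diagonal entry of the Schur complement is controlled by the Dirichlet
energy of $f$, while the off-diagonal entries are integrals of $f$ against
area measures of orders $k$ and $l$. An area measure of order $l\ge2$ can
charge a subsphere of codimension $l$, and such a set has zero capacity.
The off-diagonal entries are therefore not controlled by the diagonal ones.

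\subsection{}

Section \ref{sec:facts} lists the facts about mixed volumes that we use.
Theorem \ref{thm:schur} and its corollary are proved in section
\ref{sec:ball}, and section \ref{sec:example} gives a counterexample made
of three boxes in $\R^3$. Sections \ref{sec:simplex} and \ref{sec:all}
prove Theorems \ref{thm:concave} and \ref{thm:all}, respectively. Section
\ref{sec:semi}, which depends only on section \ref{sec:facts}, proves
Theorem \ref{thm:semi}.

\section{Standard facts}
\label{sec:facts}

Mixed volumes are nonnegative, continuous, monotone, and translation
invariant in each argument. They are unchanged when a linear map of
determinant $\pm1$ is applied to all the bodies. We need four further facts
from \cite{Sch14}.

\begin{enumerate}[(F1)]
\item \cite[Theorem 5.1.8]{Sch14} We have $\V(K_1,\ldots,K_n)>0$ if and
only if there are segments $I_i\subseteq K_i$ with linearly independent
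directions, and if and only if $\dim\sum_{i\in S}K_i\ge|S|$ for all
$S\subseteq[n]$.
\item \cite[Theorem 5.3.1]{Sch14} If $K_1,\ldots,K_j$ lie in a
$j$-dimensional subspace $E$, and $\pi$ is the orthogonal projection onto
$E^\perp$, then
$$
	\tbinom nj\V(K_1,\ldots,K_n)=
	\V_E(K_1,\ldots,K_j)\,\V_{E^\perp}(\pi K_{j+1},\ldots,\pi K_n).
$$
\item \cite[Theorem 7.3.1 and (7.63)]{Sch14} The sequence
$$
	v_a:=\V(K[a],L[N-a],C_1,\ldots,C_{n-N}),\qquad 0\le a\le N,
$$
satisfies $v_a^2\ge v_{a-1}v_{a+1}$ and $v_a^N\ge v_0^{N-a}v_N^a$ for
$0<a<N$.
\item \cite[Theorem 7.1.1]{Sch14} Bodies with nonempty interior satisfy the
Brunn-Minkowski inequality
$\Vol(K+L)^{1/n}\ge\Vol(K)^{1/n}+\Vol(L)^{1/n}$, with equality exactly when
they are homothetic.
\end{enumerate}

Taking $N=k+l$ and $a=k,l$ in (F3) gives
$\MM_{ij}\MM_{ji}\ge\MM_{ii}\MM_{jj}$ for every Fedotov matrix. This is the
case $m=2$ of Conjecture \ref{conj:fed}.

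\section{Perturbations of the ball}
\label{sec:ball}

We begin the proof of Theorem \ref{thm:schur} by removing the reference
bodies. By (F1), they contain segments with independent directions. Let $E$
be the orthogonal complement of these directions. For $K_i\subset E$, (F1)
and (F2) give $\MM_{ij}=c\,\V_E(K_i[k],K_j[l])$, where $c>0$ does not
depend on the $K_i$. A constant factor can be absorbed in a common dilation
of the $K_i$. We may therefore assume that $n=k+l$, and rescale volume in
this section so that $\Vol(B)=1$. Exchanging $k$ and $l$ transposes $\MM$,
so we also assume $k\le l$. Then $l\ge2$.

We will take $K_m=B$, so that the Schur complement has entries
$\sigma(K_i,K_j)$, where
$$
	\sigma(K,L):=\V(K[k],L[l])-\V(K[k],B[l])\,\V(B[k],L[l]).
$$

\subsection{Area measures}

We refer to \cite[\S\S 2.5, 4.2, 5.1, 5.2]{Sch14} for the following. Mixed
volumes extend multilinearly to differences of support functions $h_K$,
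which include all smooth functions on $S^{n-1}$. The area measures $S_j(K)$
are the nonnegative measures on $S^{n-1}$ given by
$$
	\V(f,K[j],B[n-1-j])=\int f\,dS_j(K).
$$
They satisfy $S_j(K+L)\ge S_j(K)$ and $S_j(B+K)=\sum_a\binom jaS_a(K)$. Let
$\omega$ be the uniform probability measure on $S^{n-1}$. On an open set
where $h_K$ is smooth, $S_j(K)$ has a continuous density with respect to
$\omega$. For $j=1$ this density is $\frac1{n-1}\Delta_{\R^n}h_K$. Finally,
for a Borel set $\Sigma\subseteq S^{n-1}$, the local Steiner formula reads
\begin{equation}
\label{eq:steiner}
	\Vol\{x+tu:u\in\Sigma,\ x\in K^u,\ 0<t\le R\}=
	\sum_{j=0}^{n-1}\binom njR^{n-j}S_j(K,\Sigma),
\end{equation}
where $K^u$ is the face of $K$ with outer normal $u$.

As $2k\le n$, we can fix $l$-dimensional subspaces $U_1,\ldots,U_{m-1}$ so
that the subspheres $\Sigma_i:=S^{n-1}\cap U_i^\perp$ are disjoint. Let
$D_i:=B\cap U_i$. Its support function $\rho_i(u)$ is the length of the
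projection of $u$ onto $U_i$, which is smooth off $\Sigma_i$. Call
$K_1,\ldots,K_r$ \emph{admissible} if
$$
	K_i=L_i+\eta_i(B+D_i),
$$
where $\eta_i>0$ and $L_i$ is a convex body with smooth support function.

Let $\mathcal H$ be the space of smooth functions on $S^{n-1}$ with
$\int f\,d\omega=0$, normed by $\|f\|^2:=\int|\nabla f|^2d\omega$. Given
admissible bodies, define $\mu,\nu:\mathcal H\to\R^r$ by
$$
	\mu_i(f):=k\int f\,dS_l(K_i),\qquad \nu_i(f):=l\int f\,dS_k(K_i).
$$
Set $\Lambda:=\mu$ if $k=l$, and $\Lambda:=(\mu,\nu)$ if $k<l$.

\begin{lem}
\label{lem:cap}
Let $K_1,\ldots,K_r$ be admissible.
\begin{enumerate}[a.]
\item For each $y\in\R^r$ there are $f_\tau\in\mathcal H$ so that
$\|f_\tau\|\to0$ and $\mu(f_\tau)\to y$ as $\tau\to0$. If $k<l$, then also
$\nu(f_\tau)\to0$.
\item The map $\Lambda$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
We first find which measures charge $\Sigma_i$. For $\Sigma=\Sigma_i$, the
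set in \eqref{eq:steiner} lies in $K+R(B\cap U_i^\perp)$, whose volume is
$O(R^k)$ as $R\to\infty$. Thus $S_j(K,\Sigma_i)=0$ for all $K$ and $j<l$.
For $K=D_i$ the volume of that set is a positive multiple of $R^k$, so
$$
	S_l(K_i,\Sigma_i)\ge\eta_i^lS_l(D_i,\Sigma_i)>0.
$$
For $j\ne i$ we have $S_l(K_j,\Sigma_i)=0$, as $h_{K_j}$ is smooth near
$\Sigma_i$.

Now use the classical logarithmic cutoff. Let $\chi:\R\to[0,1]$ be smooth,
equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For
$0<\tau<\frac12$, the function $\phi_{i,\tau}:=\chi(\log\rho_i/\log\tau)$,
extended by $1$ on $\Sigma_i$, is smooth. It converges boundedly to
$1_{\Sigma_i}$ as $\tau\to0$. The law of $\rho_i$ under $\omega$ has
density $O(\rho^{l-1})$ near zero, and $l\ge2$. Hence
$$
	\int|\nabla\phi_{i,\tau}|^2d\omega\le
	\frac{C}{\log^2\tau}\int_{\tau^2}^{\tau}\rho^{l-3}\,d\rho
	\le\frac{C}{|\log\tau|}.
$$
Part $a$ follows by taking
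$$
	f_\tau:=\sum_i\frac{y_i}{k\,S_l(K_i,\Sigma_i)}
	\bigg(\phi_{i,\tau}-\int\phi_{i,\tau}\,d\omega\bigg).
$$

The range of $\Lambda$ is a finite-dimensional subspace, hence closed. By
part $a$, it remains to show that $\nu$ is surjective when $k<l$. If it is
not, then $\sum_jc_jS_k(K_j)$ is a multiple of $\omega$ for some
coefficients with $c_i\ne0$ for some $i$. The measures with $j\ne i$ have
bounded density near $\Sigma_i$, so the same is true of $S_k(K_i)$. But
$S_k(K_i)\ge\eta_i^kS_1(D_i)$, and $S_1(D_i)$ has the unbounded density
$\frac{l-1}{(n-1)\rho_i}$ off $\Sigma_i$. This is a contradiction.
\end{proof}

\subsection{Adding one body at a time}

For $f\in\mathcal H$, let
$$
	Q(f):=kl\,\V(f,f,B[n-2])=
	kl\int\bigg(f^2-\frac{|\nabla f|^2}{n-1}\bigg)d\omega.
$$
Then $Q(f)\ge-kl\|f\|^2$. Moreover, $Q$ is negative definite on the
infinite-dimensional span of the spherical harmonics of degree at least
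two.

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Let $0\le r<m-1$. Suppose we have admissible $K_1,\ldots,K_r$ and
$a_i,b_i>0$ so that $\sigma(K_i,K_j)=a_ib_jA_{ij}$ for $i,j\le r$, with
$a_i=b_i$ if $k=l$. We look for $K=K_{r+1}$ in the form
\begin{equation}
\label{eq:ansatz}
	h_K=1+\varepsilon f+\varepsilon^3(1+\rho_{r+1}),\qquad f\in\mathcal H.
\end{equation}
As $f$ has mean zero,
$\V(K[j],B[n-j])=1+\binom j2\varepsilon^2\V(f,f,B[n-2])+O(\varepsilon^3)$.
Using $\binom n2-\binom k2-\binom l2=kl$, we obtain
\begin{equation}
\label{eq:expand}
\begin{gathered}
	\sigma(K,K_i)=\varepsilon\mu_i(f)+O(\varepsilon^2),\qquad
	\sigma(K_i,K)=\varepsilon\nu_i(f)+O(\varepsilon^2),\\
	\sigma(K,K)=\varepsilon^2Q(f)+O(\varepsilon^3).
\end{gathered}
\end{equation}

We first solve the problem to leading order. Let $y_i:=b_iA_{r+1,i}$ and
$y_i':=a_iA_{i,r+1}$ for $i\le r$. If $k=l$, set $R:=1$ and $z:=y=y'$. If
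$k<l$, set $z:=(Ry,y'/R)$, with $R>0$ to be chosen. By Lemma \ref{lem:cap},
$\Lambda$ has a linear right inverse $T$. Take $f_\tau$ from that lemma
with $\mu(f_\tau)\to Ry$, and put
$$
	f_*:=f_\tau+T(z-\Lambda f_\tau).
$$
Then $\Lambda f_*=z$. As $\tau\to0$, the norm $\|f_*\|$ tends to $0$ if
$k=l$, and to $\|T(0,y')\|/R$ if $k<l$. Since $A_{r+1,r+1}<0$, we can fix
$R$ and then $\tau$ so that $Q(f_*)>A_{r+1,r+1}$. As $\ker\Lambda$ has
finite codimension, it contains a function $g$ with $Q(g)<0$. The quadratic
equation $Q(f_*+sg)=A_{r+1,r+1}$ then has a simple real root $s_*$.

Now substitute $f=f_*+Tw+sg$ in \eqref{eq:ansatz}, and define
$$
	\Phi(\varepsilon,w,s):=\Big(
	\big(\varepsilon^{-1}\sigma(K,K_i)\big)_{i\le r},\
	\big(\varepsilon^{-1}\sigma(K_i,K)\big)_{i\le r},\
	\varepsilon^{-2}\sigma(K,K)\Big),
$$
omitting the second block if $k=l$. By multilinearity and
\eqref{eq:expand}, $\Phi$ is a polynomial map with
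$\Phi(0,w,s)=(z+w,Q(f_*+Tw+sg))$. Its derivative in $(w,s)$ at $(0,0,s_*)$
is block triangular and invertible. For small $\varepsilon>0$, the implicit
function theorem gives $(w,s)$ near $(0,s_*)$ with
$\Phi(\varepsilon,w,s)=(z,A_{r+1,r+1})$.

The resulting functions $f$ are bounded in $C^2$, so $1+\varepsilon f$ is a
support function for small $\varepsilon$. Thus $K_1,\ldots,K_{r+1}$ are
admissible convex bodies, and the required identities hold with
$a_{r+1}:=\varepsilon R$ and $b_{r+1}:=\varepsilon/R$. This completes the
induction. If $k=l$, we finally replace $K_i$ by $a_i^{-1/k}K_i$ for $i<m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The positive cases of part $a$ are Theorem \ref{thm:shep} and (F3). If
$m\ge3$ and $k+l\ge3$, take $A=-I-2e_1e_2^\top-2e_2e_1^\top$. Then
$\det\MM$ has the sign of $\det A=3(-1)^m$.

For part $b$, let $p,q\ge1$ with $p+q\le m$. Take a quadratic form on
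$\R^{m-1}$ with $p-1$ positive and $q$ negative eigenvalues. The set where
it is negative is open and nonempty, so it contains a basis. Let $A$ be the
matrix of the form in this basis. Theorem \ref{thm:schur} gives a Fedotov
matrix congruent to $A\oplus(1)$, as required. The pair $(1,0)$ occurs when
all $K_i=B$.

Conversely, a nonzero symmetric matrix with nonnegative entries has
$p\ge1$. If $q=0$, then $\MM_{ij}^2\le\MM_{ii}\MM_{jj}$. By (F3) we get
$\MM_{ij}=\sqrt{\MM_{ii}\MM_{jj}}$, so $\MM$ has rank one.
\end{proof}

\section{An explicit example}
\label{sec:example}

The smallest case of Corollary \ref{cor:range} is $k=1$, $l=2$, $m=n=3$,
and it can be checked by hand. Let $K_1,K_2,K_3$ be the axis-parallel boxes
with side lengths $(1,1,1)$, $(1,2,3)$, and $(1,3,6)$. Their vectors of
facet areas are $(1,1,1)$, $(6,3,2)$, and $(18,6,3)$. The number
$3\V(K_i,K_j,K_j)$ is the inner product of the $i$th vector of side lengths
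with the $j$th vector of areas. Therefore
$$
	3\MM=\begin{bmatrix}3&11&27\\6&18&39\\10&27&54\end{bmatrix},
	\qquad \det(3\MM)=-3<0.
$$
So Conjecture \ref{conj:fed} already fails in $\R^3$, where there is no
Hodge-Riemann relation of degree two.

\section{Coordinate simplices}
\label{sec:simplex}

For $w\in\R^n$, let
$T(w):=\mathrm{conv}\{0,e^{w_1}e_1,\ldots,e^{w_n}e_n\}$. Shephard
\cite{She60} used pairs of such simplices to realize log-concave sequences.
The following formula for arbitrary tuples is known, see
\cite[Lemma 3.4]{Lu26} and \cite{FHLW}. We recall its short proof.

\begin{lem}
\label{lem:assign}
For $w^1,\ldots,w^n\in\R^n$, we have
$$
	n!\,\V(T(w^1),\ldots,T(w^n))=
	\exp\Big(\max_{\pi}\sum_iw^i_{\pi(i)}\Big),
$$
where the maximum is over all permutations of $[n]$.
\end{lem}

\begin{proof}
Let $\pi$ be optimal. Linear programming duality gives $u,v\in\R^n$ with
$w^i_p\le u_i+v_p$ for all $i,p$, and with equality when $p=\pi(i)$. Thus
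$$
	[0,e^{u_i+v_{\pi(i)}}e_{\pi(i)}]\subseteq T(w^i)\subseteq e^{u_i}T(v).
$$
The inner bodies and the outer bodies both have mixed volume
$\frac1{n!}\exp\sum_i(u_i+v_i)$.
\end{proof}

The value functions of assignment problems are rather special concave
functions. However, transport around a directed cycle with $r$ vertices has
a value function with $r$ affinely independent pieces. Every minimum of $r$
linear functions can be obtained from it by an affine substitution and the
addition of a linear term.

\begin{prop}
\label{prop:min}
Fix $m,r\ge1$ and $b>0$. For $n\ge r$ and
$\ell_1,\ldots,\ell_r\in[-b,b]^m$, there are polytopes $K_1,\ldots,K_m$ in
$\R^n$, depending continuously on $\ell_1,\ldots,\ell_r$, so that
$$
	\V(K_1[\alpha_1],\ldots,K_m[\alpha_m])=
	\exp\Big(\min_j\langle\ell_j,\alpha/n\rangle\Big)+O(n^{-1/2})
$$
for all $\alpha\in\mathbb Z^m\cap n\Delta_m$. The implied constant depends
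only on $m,r,b$.
\end{prop}

\begin{proof}
Place $n$ tokens on the vertices of the directed cycle
$1\to2\to\cdots\to r\to1$, with $n_j$ tokens at vertex $j$ and
$|n_j-n/r|\le1$. Let $d^a_p\in\{0,\ldots,r-1\}$ be the directed distance
from token $p$ to vertex $a$. Set $c:=2b$ and $P_a:=T(-cd^a/n)$. For
$\gamma\in\mathbb Z^r\cap n\Delta_r$, Lemma \ref{lem:assign} gives
$$
	n!\,\V(P_1[\gamma_1],\ldots,P_r[\gamma_r])=e^{-c\,\kappa(\gamma)/n},
$$
where $\kappa(\gamma)$ is the least total number of steps needed to end
with $\gamma_a$ tokens at each vertex $a$. We claim that
$$
	\kappa(\gamma)=r\max_jz_j-\sum_{j=1}^rz_j,\qquad
	z_j:=\sum_{a\le j}(\gamma_a-n_a).
$$
Indeed, if $t_j\ge0$ tokens cross the edge leaving $j$, then conservation
of tokens gives $t_j=t_r-z_j$. So $t_r\ge\max_jz_j$, and the total
$\sum_jt_j$ is at least the claimed value. Equality holds if $t_{j_*}=0$
for an index $j_*$ that maximizes $z_j$. To arrange this, list the vertices
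in cyclic order, ending with $j_*$. Every initial segment of the list
contains at least as many tokens as targets, because $z_j-z_{j_*}\le0$.
Matching tokens to targets in this order therefore does not use the edge
leaving $j_*$.

For $y\in\Delta_r$, put $s_j(y):=\sum_{a\le j}(y_a-\frac1r)$ and
$\Psi(y):=\sum_js_j(y)-r\max_js_j(y)$. (The corner locus of $\Psi$ is known
in tropical geometry as a blade \cite{Ear22}.) We have shown that
\begin{equation}
\label{eq:psi}
	n!\,\V(P_1[\gamma_1],\ldots,P_r[\gamma_r])=e^{c\Psi(\gamma/n)}+O(n^{-1}).
\end{equation}

Write $\ell_0:=\ell_r$ and $\bar\ell:=\frac1r\sum_{j=1}^r\ell_j$, and define
$$
	p_{ia}:=\frac1r+\frac{(\ell_{a-1}-\ell_a)_i}{cr},\qquad
	K_i:=\big(n!\,e^{\bar\ell_i}\big)^{1/n}\sum_{a=1}^rp_{ia}P_a.
$$
Note that $p_i=(p_{ia})_a$ lies in $\Delta_r$ by the choice of $c$. Let
$x:=\alpha/n$. Draw $n$ independent random vertices, of which $\alpha_i$
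have law $p_i$, and let $\Gamma_a$ be the number that equal $a$. By
multilinearity,
$$
	\V(K_1[\alpha_1],\ldots,K_m[\alpha_m])=e^{\langle\bar\ell,x\rangle}\,
	\mathbf E\big[n!\,\V(P_1[\Gamma_1],\ldots,P_r[\Gamma_r])\big].
$$
The vector $\Gamma/n$ has mean $y:=\sum_ix_ip_i$, and
$\mathbf E|\Gamma/n-y|^2\le1/n$. As $e^{c\Psi}$ is Lipschitz on $\Delta_r$,
\eqref{eq:psi} shows that the expectation is $e^{c\Psi(y)}+O(n^{-1/2})$.
Finally, $s_j(y)=\langle\ell_r-\ell_j,x\rangle/(cr)$, so
$c\Psi(y)=\min_j\langle\ell_j,x\rangle-\langle\bar\ell,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
A continuous concave function on $\Delta_m$ is a uniform limit of minima of
finitely many linear functions. Proposition \ref{prop:min} and a diagonal
argument give the required bodies.

Conversely, suppose the bodies exist, and let $x\in\Delta_m$. Then
$\Vol(\sum_ix_iK_i^n)$ is the expectation of
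$\V(K_1^n[\alpha_1],\ldots,K_m^n[\alpha_m])$ when $\alpha$ is multinomial
with parameters $n,x$. By the law of large numbers it converges to
$e^{\varphi(x)}$. It is log-concave in $x$ by (F4), so $\varphi$ is
concave.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}
\label{sec:all}

The implication \emph{3}$\Rightarrow$\emph{1} is trivial. We prove the
other two.

\begin{proof}[Proof of 1$\,\Rightarrow$2]
The inequalities follow from (F3). Suppose that $\MM_{11}>0$ and
$\MM_{12}^2=\MM_{11}\MM_{22}$.

First let $\MM_{22}=0$, so that $\MM_{12}=0$. We claim that row $2$
vanishes. If $\MM_{2j}>0$, then $(K_1[k],K_2[k],\CC)$ satisfies the
dimension condition of (F1). For subfamilies that contain a copy of $K_1$
this follows from $\MM_{11}>0$, and for the others it follows from
$\MM_{2j}>0$. This contradicts $\MM_{12}=0$.

Now let $\MM_{22}>0$, and dilate $K_1,K_2$ so that
$\MM_{11}=\MM_{12}=\MM_{22}=1$. Let $P$ be a body with nonempty interior.
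We show by induction on $j\le k$ that
$$
	v_a^j:=\V(K_1[a],K_2[2k-j-a],P[j],\CC),\qquad 0\le a\le2k-j,
$$
equals a positive number $v^j$ that does not depend on $a$. By (F3), the
sequence $\log v_a^0$ is nonnegative and concave. It vanishes at
$a=0,k,2k$, so it vanishes identically. For the induction step, apply
Theorem \ref{thm:shep} to $K_1,K_2,P$ with reference bodies
$(K_1[a],K_2[2k-j-2-a],P[j],\CC)$. This gives
$$
	0\le\det\begin{bmatrix}v^j&v^j&v^{j+1}_{a+1}\\ v^j&v^j&v^{j+1}_a\\
	v^{j+1}_{a+1}&v^{j+1}_a&*\end{bmatrix}
	=-v^j\big(v^{j+1}_{a+1}-v^{j+1}_a\big)^2.
$$
So $v_a^{j+1}$ does not depend on $a$. It is positive because $P$ contains
a homothetic copy of $K_1$. For $j=k$ we obtain
$\V(K_1[k],P[k],\CC)=\V(K_2[k],P[k],\CC)$. By continuity this holds for all
$P$, so the first two rows agree.
\end{proof}

\begin{proof}[Proof of 2$\,\Rightarrow$3]
Suppose equality holds for some $i\ne j$ with $\MM_{ii}>0$. Then row $j$ is
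$c\ge0$ times row $i$. We may delete the index $j$, realize the smaller
matrix by induction on $m$, and set $K_j:=c^{1/k}K_i$. We can therefore
assume that $\MM_{ij}^2>\MM_{ii}\MM_{jj}$ whenever $i\ne j$ and
$\MM_{ii}>0$. In particular, $\MM_{ij}=0$ implies $\MM_{ii}=\MM_{jj}=0$.

We produce the zero entries with boxes. Let $Z$ be the family of sets
$\{i,j\}$ with $\MM_{ij}=0$, where $i=j$ is allowed, and let $d:=|Z|$.
Define
$$
	L_i:=\prod_{z\in Z}[0,1_{i\notin z}]\subset\R^d,\qquad
	W_{ij}:=\Vol\big(\tfrac12(L_i+L_j)\big).
$$
(If $d=0$, omit the $L_i$ and let $W_{ij}=1$.) Then $W_{ij}=0$ exactly when
$\MM_{ij}=0$, and $W_{ij}=1$ if $\MM_{ii},\MM_{jj}>0$.

Define $G^*_{ij}:=\MM_{ij}/W_{ij}$ when $\MM_{ij}>0$. Set the remaining
off-diagonal entries of $G^*$ equal to $1$, and the remaining diagonal
entries equal to a small positive number. Then $G^*$ has positive entries
and $(G^*_{ij})^2>G^*_{ii}G^*_{jj}$ for all $i\ne j$. Let $\mathcal G$ be
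the compact convex set of symmetric matrices $G$ with
$|G_{ij}-G^*_{ij}|\le\delta\,1_{\MM_{ij}>0}$. Here $\delta>0$ is so small
that every $G\in\mathcal G$ has the same two properties.

For $G\in\mathcal G$, consider
$$
	\varphi_G(x):=\sum_ix_i\log G_{ii}+
	\sum_{i<j}\min(x_i,x_j)\log\frac{G_{ij}^2}{G_{ii}G_{jj}}.
$$
Then $\varphi_G(\frac12(e_i+e_j))=\log G_{ij}$ for all $i,j$. The
logarithms in the second sum are positive, so $\varphi_G$ is a minimum of
$2^{\binom m2}$ linear functions that depend continuously on $G$. Let
$P_i=P_i(G)$ be the polytopes in $\R^{2k-d}$ that Proposition
\ref{prop:min} associates to $\varphi_G$, and let
$K_i(G):=P_i\times L_i\subset\R^{2k}$. Comparing the coefficients of
$s^kt^k$ in $\Vol(sK_i+tK_j)=\Vol(sP_i+tP_j)\Vol(sL_i+tL_j)$ gives
$$
	\V(K_i[k],K_j[k])=\sum_{a=0}^d
	\frac{\binom da\binom{2k-d}{k-a}}{\binom{2k}k}\,
	\V(P_i[k-a],P_j[k-d+a])\,\V(L_i[a],L_j[d-a]).
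$$
This vanishes when $W_{ij}=0$. As
$\binom{2k-d}{k-a}/\binom{2k}k\to2^{-d}$, it converges to $G_{ij}W_{ij}$ as
$k\to\infty$, uniformly on $\mathcal G$.

Let $\Theta_k(G)_{ij}$ equal $\V(K_i(G)[k],K_j(G)[k])/W_{ij}$ if
$\MM_{ij}>0$, and $G^*_{ij}$ otherwise. The maps $\Theta_k$ are continuous
and converge uniformly to the identity on $\mathcal G$. For all large $k$,
the map $G\mapsto G^*+G-\Theta_k(G)$ therefore sends $\mathcal G$ into
itself. By Brouwer's theorem it has a fixed point $G$. Then
$\Theta_k(G)=G^*$, which means that the polytopes $K_i(G)$ realize $\MM$.
\end{proof}

\section{Polynomial inequalities do not suffice in fixed dimension}
\label{sec:semi}

Linear images of semialgebraic sets are semialgebraic by the
Tarski-Seidenberg theorem, and a semialgebraic subset of $\R$ is a finite
union of points and intervals \cite[\S\S 2.1--2.2]{BCR}. To prove Theorem
\ref{thm:semi}, it is thus enough to cut out a countably infinite set of
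parameters by polynomial conditions on $\mathcal F_{k,m}$. The conditions
will say that some body is invariant under a rotation by $\theta$ but is
not centrally symmetric.

Throughout the proof, we write
$\langle K,L\rangle:=\binom{2k}k\V(K[k],L[k])$ for $K,L\subset\R^{2k}$.

\subsection{Frames}

We first need to recognize $k$-dimensional bodies from a Fedotov matrix. A
\emph{frame} is a family of convex bodies $F_S\subset\R^{2k}$, indexed by
the $k$-element subsets of $[2k]$, so that $\langle F_S,F_T\rangle>0$ if
and only if $T=S^c$. For example, the $k$-faces at a vertex of a
$2k$-dimensional parallelepiped form a frame. The next proof is the
exterior algebra argument that Lov\'asz \cite{Lov77} used for Bollob\'as'
theorem on set pairs.

\begin{lem}
\label{lem:frame}
Every member of a frame has dimension $k$.
\end{lem}

\begin{proof}
Let $\Omega_S$ be the $k$th exterior power of $\mathrm{span}(F_S-F_S)$. By
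(F1), we have $\Omega_S\wedge\Omega_T\ne0$ if and only if $T=S^c$. Choose
$\xi_S\in\Omega_S$ with $\xi_S\wedge\xi_{S^c}\ne0$. These $\binom{2k}k$
elements are linearly independent, so they form a basis of
$\bigwedge^k\R^{2k}$. An element of $\Omega_S$ has zero product with
$\xi_T$ for all $T\ne S^c$, and is therefore a multiple of $\xi_S$. Thus
$\dim\Omega_S=1$, that is, $\dim F_S=k$.
\end{proof}

Write $\R^{2k}=\R^k\times\R^k$. For a body $D\subset\R^k$ and a $k\times k$
matrix $X$, let
$$
	F(D,X):=\{(x,-Xx):x\in D\},\qquad \pi_X(x,y):=Xx+y,\qquad
	\pi_\infty(x,y):=x.
$$
The shear $(x,y)\mapsto(x,Xx+y)$ and (F2) show that
\begin{equation}
\label{eq:proj}
\begin{aligned}
	\langle F(D,X),K\rangle&=\Vol(D)\Vol(\pi_XK),\\
	\langle\{0\}\times D,K\rangle&=\Vol(D)\Vol(\pi_\infty K).
\end{aligned}
\end{equation}
In particular,
$\langle F(D,X),F(D',X')\rangle=\Vol(D)\Vol(D')\,|\det(X-X')|$.

\subsection{Rotations}

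For $0<\theta<\pi$, let $R_\theta$ be the $k\times k$ matrix that rotates
the first two coordinates by $\theta$ and changes the sign of the others.
Let $J:=\{-1,0,1,\ldots,k+1\}\cup\{*\}$. Set $Y_j:=jI$ for integer
$j\in J$, and $Y_*:=R_\theta$.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Consider the following conditions on convex bodies $K$, $K'$, and $F_j$,
$j\in J\cup\{\infty\}$, in $\R^{2k}$.
\begin{enumerate}[a.]
\item Each of the $k+5$ bodies $F_j$ belongs to a frame.
\item $\langle F_j,F_\infty\rangle=1$ and
$\langle F_i,F_j\rangle=|\det(Y_i-Y_j)|$ for $i,j\in J$.
\item $\Vol(L)=\langle F_0,L\rangle=\langle F_\infty,L\rangle=1$ for $L=K$
and $L=K'$.
\item $\langle F_j,K'\rangle=(1+|\det Y_j|^{1/k})^k$ for
$j\in J\setminus\{0\}$.
\item $\langle F_1,K\rangle=\langle F_*,K\rangle=2^k<\langle F_{-1},K\rangle$.
\end{enumerate}
Counting the members of the frames, these conditions involve
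$(k+5)\binom{2k}k+2\le m$ bodies. They are polynomial equations and
inequalities in $t=\cos\theta$ and in the entries of the Fedotov matrix,
since $|\det(jI-R_\theta)|=(j^2-2jt+1)|j+1|^{k-2}$. Let $\mathcal T$ be the
set of $t\in(-1,1)$ for which they can be satisfied. If $\mathcal F_{k,m}$
is semialgebraic, then so is $\mathcal T$. We show that $\mathcal T$ is
countably infinite.

Let $\theta=2\pi/q$ with $q\ge3$ odd. Take $F_j=F([0,1]^k,Y_j)$ and
$F_\infty=\{0\}\times[0,1]^k$. These are $k$-dimensional parallelepipeds,
so they belong to frames. Let $P'\subset\R^k$ be a centered ball of volume
one. Let $P$ be the product of a centered regular $q$-gon of area one with
$[-\frac12,\frac12]^{k-2}$. Then $R_\theta P=P$, and $P$ is not centrally
symmetric. By \eqref{eq:proj} and (F4), all conditions hold with
$K=P\times P$ and $K'=P'\times P'$. So $\mathcal T$ is infinite.

Conversely, suppose the conditions hold. We will show that $\theta/\pi$ is
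rational. By Lemma \ref{lem:frame}, each $F_j$ is $k$-dimensional, and we
translate it to contain the origin. By $b$, the span of each $F_j$,
$j\in J$, is complementary to that of $F_\infty$. After a linear map of
determinant $\pm1$, we may assume that $F_\infty=\{0\}\times D_\infty$ with
$\Vol(D_\infty)=1$, and that $F_j=F(D_j,X_j)$ with $X_0=0$. Now $b$ gives
$\Vol(D_j)=1$ and
\begin{equation}
\label{eq:dets}
	|\det(X_i-X_j)|=|\det(Y_i-Y_j)|,\qquad i,j\in J.
\end{equation}
In particular, $|\det X_j|=|\det Y_j|$. Applying the volume-preserving map
$(x,y)\mapsto(x,X_1^{-1}y)$, we may also assume that $X_1=I$.

Translate $K$ and $K'$ so that their centroids are at the origin. By $c$,
both sides of the inclusion $K\subseteq\pi_\infty K\times\pi_0K$ have
volume one, so they are equal. Hence $K=P\times\tilde P$, where
$P,\tilde P$ have volume one and centroid zero, and
$$
	\langle F_j,K\rangle=\Vol(X_jP+\tilde P).
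$$
By $e$ and the equality case of (F4), we get $\tilde P=P$ and $X_*P=P$. In
the same way, $c$ and $d$ show that $K'=P'\times P'$, and that
$O_j:=X_j/|\det X_j|^{1/k}$ maps $P'$ onto itself for every
$j\in J\setminus\{0\}$. The linear symmetries of $P'$ form a compact group.
So each $O_j$ is diagonalizable over $\mathbb C$, with eigenvalues of
modulus one.

We can now identify the matrices $X_j$. For $2\le j\le k+1$,
\eqref{eq:dets} gives $|\det(jO_j-I)|=(j-1)^k$. This forces all eigenvalues
of $O_j$ to equal $1$, so $X_j=jI$. Similarly, $|\det(O_{-1}-I)|=2^k$
forces $X_{-1}=-I$. The characteristic polynomials of $X_*=O_*$ and
$R_\theta$ are positive on $(1,\infty)$, so by \eqref{eq:dets} they agree
at $2,\ldots,k+1$. Being monic of degree $k$, they are equal. Thus $X_*$ is
conjugate to $R_\theta$.

If $\theta/\pi$ is irrational, then a sequence of odd powers of $X_*$
converges to $-I$. As $X_*P=P$, it follows that $-P=P$. But then
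$\langle F_{-1},K\rangle=\Vol(2P)=2^k$, contrary to $e$. So $\mathcal T$ is
countable.
\end{proof}

\subsection{Shears}

If all mixed volumes are available, a similar argument works with far fewer
bodies and already in dimension three.

\begin{prop}
\label{prop:three}
The set $\mathcal V_{n,m}$ is not semialgebraic for $n\ge3$ and $m\ge n+5$.
\end{prop}

\begin{proof}
It suffices to take $m=n+5$. First let $n=3$. For $t>0$, put $u:=e_2-e_3$,
$v:=e_1+u$, and $w:=te_1+e_2$. Impose the following conditions on eight
bodies $I_1,I_2,I_3,I_u,I_v,I_w,P,P'$.
\begin{enumerate}[a.]
\item The first six bodies have the same mixed volumes as the segments that
join $0$ to $e_1,e_2,e_3,u,v,w$.
\item $\V(P,I_1,I_2)=\V(P',I_1,I_3)=0$.
\item $\V(K,K,I)=\V(K,L,I)=\V(L,L,I)>0$ for $(K,L,I)=(P,P',I_u)$ and for
$(K,L,I)=(P+I_w,P'+I_2,I_v)$.
\end{enumerate}
We claim that they can be satisfied if and only if $t$ is an integer.

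Suppose they hold. By $a$ and (F1), the first six bodies are segments, and
we may assume that $I_j=[0,e_j]$ for $j=1,2,3$. The coordinates of the
other three segments are then determined up to sign. After coordinate
reflections and translations, we have $I_v=[0,v]$. Then $\V(I_1,I_u,I_v)=0$
gives $I_u=[0,u]$, and $I_w=[0,t'e_1+e_2]$ with $t'=\pm t$. By $b$, we may
assume $P\subset\mathrm{span}(e_1,e_2)$ and
$P'\subset\mathrm{span}(e_1,e_3)$.

Projections along $u$ and $v$ are given by $(x,y,z)\mapsto(x,y+z)$ and
$(x,y,z)\mapsto(x+z,y+z)$. By (F2) and (F4), condition $c$ says that the
projections of $K$ and $L$ along $I$ are translates of positive area.
Regard $P$ as a planar body, and let $X(x,y):=(x+y,y)$. Then, up to
translation,
\begin{equation}
\label{eq:shear}
	XP+[0,e_2]=P+[0,t'e_1+e_2].
\end{equation}
Let $\lambda(s)$ be the length of the projection onto the second axis of
the face of $P$ with outer normal $(1,-s)$. Then
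$\sum_s\lambda(s)<\infty$, and \eqref{eq:shear} gives
$$
	\lambda(s-1)+1_{s=0}=\lambda(s)+1_{s=t'}.
$$
Summing over $s\in\mathbb Z$ shows that $t'\in\mathbb Z$. Conversely, for a
positive integer $t$, the body $P=[0,e_1]+\sum_{j=0}^{t-1}[0,je_1+e_2]$
satisfies \eqref{eq:shear} with $t'=t$. We take for $P'$ its image under
the exchange of $e_2$ and $e_3$. This proves the claim, so
$\mathcal V_{3,8}$ is not semialgebraic.

For $n>3$, let $L$ be the sum of all $n+5$ bodies. Require that
$\Vol(L)>0$, and that $\V(I,I,L[n-2])=0$ for each of the last $n-3$ bodies
$I$. By (F1), these bodies are then segments or points. Consider the mixed
volumes that contain each of them exactly once. By (F2), these are a common
nonnegative multiple of the mixed volumes of three-dimensional projections
of the first eight bodies. Thus $\mathcal V_{3,8}$ is a linear image of the
intersection of $\mathcal V_{n,n+5}$ with a semialgebraic set, and
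$\mathcal V_{n,n+5}$ cannot be semialgebraic.
\end{proof}

\end{document}
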